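# Van der Waals-like phase transition and the equal area law from holographic entanglement entropy of arbitrary regions in Lorentz breaking massive gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

The holographic entanglement entropy (HEE) $\delta S$ of AdS black holes in Lorentz breaking massive gravity is studied analytically, for entangling regions of finite size and arbitrary shape. The Reissner-Nordström-AdS$_4$ metric is a special case. For every region, we prove that the HEE has the Van der Waals-like phase structure of the Bekenstein-Hawking entropy (BHE), with heat capacity exponent exactly $-2/3$, and that it violates the equal area law at small charge. For every region inside a cap of angular radius $\pi/10$, we prove that $\delta S$ is strictly concave in the mass throughout the coexistence range. The equal area law then fails, with a fixed sign, at every subcritical charge. Near the critical point the defect is at least of order $(Q_c-Q)^{5/2}$, whereas the first law of entanglement predicts $(Q_c-Q)^{7/2}$. Finally, we show that the equal area construction in the $1/T$-$\delta S$ plane recovers the transition temperature for a small cap of radius $\varphi_0$, with an error of order exactly $\varphi_0^3$.

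## 1 Introduction

Entanglement entropy and black hole entropy are both areas in holography [1]. It is therefore natural to ask how much of the thermodynamics of a black hole can be read from one part of its boundary.

Charged AdS black holes have a line of first order phase transitions (FPT) which ends in a second order phase transition (SPT) [2]. Johnson observed numerically that the HEE of a spherical cap shows the same pattern [3], and Nguyen reported that it obeys Maxwell's equal area law [4]. Sun, Xu and Zhao [5] and McCarthy, Kubizňák and Mann [6] then found numerically that this law breaks down away from the critical point. They explained their data by the first law of entanglement [7, 8], which makes $\delta S$ approximately linear in the mass $M$ for small caps. In that approximation the near-critical defect is of order $(Q_c-Q)^{7/2}$ [6]. Whether some other holographic equal area law exists was left open in [6]. The second order term in $M$ is known for balls and strips in expansions about the vacuum [8, 9], but such expansions do not control a fixed region at finite mass.

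Lorentz breaking massive gravity [10] has black holes with a scalar charge [11, 12], which undergo the same type of transition [13]. Liu, Shao and Zeng [14] computed their HEE numerically for a cap of radius $0.16$ and one value of the hair exponent, $\lambda=2.4$. They reported a Van der Waals-like phase structure, an exponent close to $-2/3$, and an equal area law.

Here we treat all $\lambda>1$ and regions of any shape, without solving the minimal surface equation. We prove the first two findings of [14] in this generality. The third is replaced by the strict inequalities
$$T_*<\tilde T_A<T_A ,$$
valid for every region $A$ inside a cap of radius $\pi/10$. Here $T_*$ is the true FPT temperature, while $T_A$ and $\tilde T_A$ are the equal area temperatures in the $T$-$\delta S$ and $1/T$-$\delta S$ planes. When a cap shrinks, $\tilde T_A$ converges to $T_*$ and $T_A$ does not. This answers the question of [6] in the small region limit. The main new ingredient is a radial deformation along which the area of every tangent plane is concave in $M$. As in [14], the Ryu-Takayanagi formula is taken as the definition of the HEE.

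Section 2 reviews the black holes and the phase transition of the BHE. Section 3 treats the phase structure, equal area law and critical exponent of the HEE. Section 4 contains the conclusions.

## 2 Phase transition and critical phenomena of the black holes

### 2.1 Review of the solution

We set $G=1$ and $\Lambda=-3$, and take the branch with a Van der Waals-like transition ($\gamma=-1$ in [14]):
$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\varphi^2+\sin^2\varphi\,d\phi^2),$$
$$f=1+r^2-\frac{2m(r)}{r},\qquad m(r)=M-\frac q2\,r^{1-\lambda}. \tag{1}$$
Here $q=Q^2$ and $\lambda>1$. For $\lambda=2$ this is the Reissner-Nordström-AdS metric. In terms of the horizon radius $r_h$,
$$2M=r_h+r_h^3+q\,r_h^{1-\lambda},\qquad 4\pi r_hT=1+3r_h^2-(\lambda-1)q\,r_h^{-\lambda},\qquad S=\pi r_h^2. \tag{2}$$
At fixed charge $dM=T\,dS$. Since $r_hT$ increases with $r_h$, the solutions with $T>0$ form a half-line in $r_h$, on which $M$ increases. We consider only these solutions.

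Outside the horizon, $m$ is positive and nondecreasing and $rm'$ is nonincreasing. At the horizon, $T>0$ gives $rm'/m<(1+3r_h^2)/(1+r_h^2)$. Hence for all $r\ge r_h$,
$$f<1+r^2,\qquad rm'<3m,\qquad\text{and}\quad rm'<2m\ \text{ if } r_h\le1. \tag{3}$$

### 2.2 Van der Waals-like phase transition of the BHE

From (2),
$$4\pi r_h^{\lambda+2}\,\partial_{r_h}T=3r_h^{\lambda+2}-r_h^\lambda+(\lambda^2-1)q .$$
The right side has a single minimum, at $r_h=r_c$, and this minimum vanishes for $q=q_c$, where
$$r_c^2=\frac{\lambda}{3(\lambda+2)},\qquad q_c=\frac{2r_c^\lambda}{(\lambda+2)(\lambda^2-1)}. \tag{4}$$
(The quantity called $Q_c$ in [14] is our $q_c$.) We have $r_c=1/3$ at $\lambda=1$, and $\partial_\lambda\ln r_c^\lambda=\ln r_c+1/(\lambda+2)<0$. Therefore
$$(\lambda-1)q_c\le 1/9 . \tag{5}$$

For $0<q<q_c$ the temperature has a local maximum followed by a positive local minimum. The FPT isotherm $T=T_*$ meets the curve at $r_1<r_2<r_3$, with masses $M_1<M_2<M_3$ and with $r_1<r_c<r_3$. We have $T>T_*$ on $(r_1,r_2)$ and $T<T_*$ on $(r_2,r_3)$. The free energy
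$$F=M-TS=\tfrac14\left[r_h-r_h^3+(\lambda+1)q\,r_h^{1-\lambda}\right]$$
takes the same value at $r_1$ and $r_3$. This condition has two equivalent forms,
$$\int_{S_1}^{S_3}(T-T_*)\,dS=0,\qquad \int_{M_1}^{M_3}\Big(\frac1{T_*}-\frac1T\Big)dM=0 . \tag{6}$$
The second is the usual Maxwell construction of microcanonical thermodynamics [15]. Equality of the free energies also gives $r_3-r_3^3>r_1-r_1^3>0$, so
$$r_3<1,\qquad T_*<T|_{r_h=1}<1/\pi . \tag{7}$$

Near the SPT, put $q=q_c-\epsilon^2$ and $r_h=r_c+\epsilon y$. Taylor expansion gives
$$T=T(r_c,q)+\epsilon^3(a_3y^3-a_1y)+O(\epsilon^4),\qquad a_3=\frac{\lambda}{12\pi r_c^4},\quad a_1=\frac{\lambda^2-1}{4\pi r_c^{\lambda+2}} . \tag{8}$$
By (6), $T_*=T(r_c,q)+O(\epsilon^4)$, and the three intersections tend to $y=0$ and $y=\pm\sqrt{a_1/a_3}$. At $q=q_c$ one has $T-T_c\simeq a_3(r_h-r_c)^3$. The heat capacity $C_Q=dM/dT$ therefore diverges as $|T-T_c|^{-2/3}$.

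## 3 Van der Waals-like phase transition and critical phenomena of the HEE

### 3.1 The minimal surface

A *region* $A$ will mean a subset of the unit sphere with finite perimeter, such that $A$ and its complement each contain a cap. It need not be connected or symmetric.

We cut off the static slice at a large radius $R$ that does not depend on $M$. For a bulk set $W$ of finite perimeter, let $\Sigma(W)$ be the surface homologous to $A$ through $W$. It consists of the interior boundary of $W$, the part of the horizon covered by $W$, and the part of $r=R$ on which $W$ and $A$ differ. The regularized HEE is
$$\delta S=\tfrac14\left[\mathcal A(M)-\mathcal A_{\rm AdS}\right],\qquad \mathcal A(M)=\min_W|\Sigma(W)| . \tag{9}$$
A minimizer exists by compactness for sets of finite perimeter, and the divergence theorem and coarea formula apply to it [16]. We assume neither that it is unique nor that it varies continuously with $M$.

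Below, $c$ and $C$ are positive constants independent of $R$, and $a\asymp b$ means $cb\le a\le Cb$. All estimates hold for every sufficiently large $R$, and so persist as $R\to\infty$. On a surface with unit normal $n$ we write $s=1-n_{\hat r}^2\in[0,1]$, where $n_{\hat r}$ is the component along the unit radial vector.

We need three properties of minimizers.

**Area growth.** Suppose that $W$ and $A$ lie in a cone of solid angle $\Omega\le4\pi$. Compare $W$ with $W\cap\{r>\rho\}$, or with the empty set if $\rho\ge R$. This gives $|\Sigma\cap\{r\le\rho\}|\le\Omega\rho^2$. Integrating by parts,
$$\int_{\Sigma\cap\{r\ge\rho\}}r^{-\nu}dA\le\frac{\nu}{\nu-2}\,\Omega\,\rho^{2-\nu}\qquad(\nu>2). \tag{10}$$

**Confinement.** We use a barrier argument (see [17] for barriers in holography). Let $U$ be a bulk domain that meets $r=R$ only outside $A$. Let $V$ be a unit vector field on $U$ that equals the inward normal on the interior boundary of $U$. The divergence theorem on $W\cap U$ gives
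$$|\Sigma(W\setminus U)|\le|\Sigma(W)|-\int_{W\cap U}\operatorname{div}V . \tag{11}$$
Thus a minimizer avoids $U$ if $\operatorname{div}V>0$ on $W\cap U$.

In the coordinate $\sigma=\int_r^\infty dr/(r\sqrt f)$, the slice metric is $r^2(d\sigma^2+d\varphi^2+\sin^2\varphi\,d\phi^2)$. By (3), $1/r\le\sinh\sigma$. If $\bar V$ is a unit field of the product metric in brackets and $V=\bar V/r$, then
$$r\operatorname{div}V=\overline{\operatorname{div}}\,\bar V-2\sqrt f\,\bar V^\sigma . \tag{12}$$

We claim that $\sqrt f<\coth\sigma$. This is clear where $f\le1$. By (3),
$$\tfrac12rf'-(f-1)=3m/r-m'>0 .$$
So if $f>1$ at some radius, then $f>1$ at all larger radii, and there
$$\frac{d}{d\sigma}\operatorname{arcoth}\sqrt f=\frac{rf'}{2(f-1)}>1 .$$
Integrating from $\sigma=0$ proves the claim.

Now let $A$ lie in the cap $\varphi\le\varphi_0<\pi/2$. Reflect the southern half of a minimizer $W$ through the equatorial plane, and take its symmetric difference with the northern half. By the triangle inequality this does not increase $|\Sigma|$. Hence some minimizer lies in $\varphi\le\pi/2$.

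Put $\Phi=\cos\varphi/\cosh\sigma$ and $\bar V=-\bar\nabla\Phi/|\bar\nabla\Phi|$. In pure AdS we have $\sqrt f=\coth\sigma$, and the level sets of $\Phi$ are totally geodesic. So (12) gives $\overline{\operatorname{div}}\,\bar V=2\coth\sigma\,\bar V^\sigma$. In the black hole geometry, therefore,
$$r\operatorname{div}V=2\bar V^\sigma(\coth\sigma-\sqrt f)>0\qquad(\varphi<\pi/2).$$
Apply (11) with $U=\{\Phi<\cos\varphi_0/\cosh\sigma(R)\}$, and use $\cosh\sigma\ge\sqrt{1+r^{-2}}$. For any $\varphi_1\in(\varphi_0,\pi/2)$ and large $R$, this minimizer lies in
$$K(\varphi_1)=\Big\{\cos\varphi\ge\cos\varphi_1\sqrt{1+r^{-2}}\Big\}\subset\{r\ge\cot\varphi_1,\ \varphi\le\varphi_1\}. \tag{13}$$

**A lower bound.** Let $A$ be any region. Choose $\theta\le1$ such that $A$ and its complement each contain a cap of radius $\theta$, and such that $f\ge r^2$ for $r\ge1/\theta$. The last condition holds whenever $\theta\le1/(2M)$.

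Centre the coordinates on the cap in the complement, and take
$$U=\{\theta\sigma<\cos\varphi-\cos\theta\},\qquad \bar V=-\frac{\theta\,\partial_\sigma+\sin\varphi\,\partial_\varphi}{\sqrt{\theta^2+\sin^2\varphi}} .$$
In $U$ we have $\sigma<\theta/2$, so $r>1/\theta$. Equation (12) gives
$$r\operatorname{div}V\ge\frac{2(\theta\sqrt f-1)}{\sqrt{\theta^2+\sin^2\varphi}}>0 .$$
Thus every minimizer avoids $U$. Applying the same argument to the complements of $W$ and $A$ shows that $W$ contains the corresponding domain over the cap in $A$.

For $r\ge4/\theta$ we have $\theta\sigma\le\theta^2/4<\cos(\theta/2)-\cos\theta$. On each such sphere, $W$ therefore contains one cap of radius $\theta/2$ and misses another. By the isoperimetric inequality on the sphere, $\Sigma$ cuts it in a curve of length at least $2\pi r\sin(\theta/2)$. On $\Sigma_\theta=\Sigma\cap\{4/\theta\le r\le8/\theta\}$, the coarea formula gives
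$$\int_{\Sigma_\theta}\sqrt s\,dA\ge2\pi\sin\frac\theta2\int_{4/\theta}^{8/\theta}\frac{r\,dr}{\sqrt{1+r^2}}\ge1 .$$
Using $s\le1$, the Cauchy-Schwarz inequality and the area growth bound, we obtain
$$|\Sigma_\theta|\ge1,\qquad \int_{\Sigma_\theta}s\,dA\ge\frac{\theta^2}{256\pi}. \tag{14}$$

### 3.2 Phase structure for an arbitrary region

Fix $q$ and let $M<M'$. A minimal surface $\Sigma'$ for mass $M'$ is also admissible for mass $M$, since the exterior only becomes larger. Its area element changes by the factor
$$\sqrt{1-s+s\,\frac{f_{M'}}{f_M}}\le1-\frac{s\,(M'-M)}{r(1+r^2)} .$$
By (14), $\mathcal A(M')-\mathcal A(M)\ge c\,(M'-M)$.

For the opposite bound, map a minimal surface for $M$ into the geometry of mass $M'$ by $r\mapsto r+(r_h'-r_h)\zeta(r)$. Here $M'-M$ is small, and $\zeta$ is a fixed smooth function equal to $1$ near the horizons and $0$ at large $r$. Since $T>0$, the function $f/(r-r_h)$ is smooth and positive in $(r,r_h,q)$. The area element therefore grows by at most the factor $1+C(M'-M)r^{-3}$, and (10) bounds the integral of $r^{-3}$.

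We conclude that **for every region**
$$c\,(M'-M)\le\delta S(M')-\delta S(M)\le C\,(M'-M). \tag{15}$$
The constant $c$ depends only on $A$ and an upper bound for the mass. The constant $C$ is uniform on compact sets of $(r_h,q)$ with $q\ge0$ and $T>0$. In particular, $\beta=\partial_M\delta S$ exists almost everywhere and lies in $[c,C]$.

Each isocharge in the $T$-$\delta S$ plane is thus a monotone, locally bi-Lipschitz reparametrization of the one in the $T$-$S$ plane. It oscillates exactly when $0<q<q_c$, and it turns at the same temperatures.

### 3.3 Concavity in the mass

Let $A$ lie in a cap of radius $\pi/10$ and contain a cap of radius $\theta$. We show that
$$\partial_M^2\,\delta S\le-c\,\theta^6\qquad(0\le q\le q_c,\ \ r_h<1) \tag{16}$$
in the sense of distributions, with an absolute constant $c$. By (7), this covers the whole coexistence range. Since $\cot(\pi/10)>3$, (13) provides a minimal surface $\Sigma$ in $r\ge3$.

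The area of a surface held fixed in the coordinates $(r,\varphi,\phi)$ is convex in $M$, so the surface has to be moved. Put $\xi=\ln r$, and let a dot denote $\partial_\xi$. The radial part of the metric is $e^{2\psi}d\xi^2$, with $\psi=\xi-\frac12\ln f$. Define
$$p=\partial_M\psi=\frac1{rf},\qquad \eta=\dot\psi=\frac{1-3m/r+m'}{f}.$$
Using $rm''=-\lambda m'$, one finds
$$\partial_Mp=2p^2,\qquad \dot p=(2\eta-3)p,\qquad \dot\eta=\frac{1-(\lambda+2)m'}{f}-3\eta+2\eta^2 . \tag{17}$$

Change the mass to $M+\mu$ and at the same time move each point by
$$\xi\mapsto\xi+\mu\,k(\xi)+\tfrac12\mu^2j(\xi).$$
Angular lengths are multiplied by $e^{b}$, with $b=\mu k+\frac12\mu^2j$. Radial lengths are multiplied by $e^{\alpha}$, where $\alpha=\mu\alpha_1+\frac12\mu^2\alpha_2+O(\mu^3)$ and
$$\alpha_1=\dot k+\eta k+p,\qquad \alpha_2=\partial_\xi j+\eta j-\dot k^2+\dot\eta k^2+2\dot pk+2p^2 .$$
The area element is multiplied by $J=e^{2b}\sqrt{1-s+s\,e^{2(\alpha-b)}}$. With $\Delta=\alpha_1-k$,
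$$\partial_\mu^2J\big|_{0}=4k^2+2j+s\,(4k\Delta+2\Delta^2+\alpha_2-j)-s^2\Delta^2 . \tag{18}$$

We choose
$$k=\tfrac12\,p,\qquad j=-\tfrac{27}{50}\,p^2 .$$
Then $\Delta=-(1-\frac32\eta)p$, and (18) becomes
$$p^{-2}\,\partial_\mu^2J\big|_0=-\tfrac2{25}+Bs-\big(1-\tfrac32\eta\big)^2s^2,\qquad B=\tfrac{53}{100}-\tfrac7{10}\eta+\tfrac72\eta^2+\tfrac14\dot\eta . \tag{19}$$

It remains to bound the coefficients for $r\ge3$. The function $m(r)$ increases with $r_h$, so (5) gives
$$m\le1+\frac q2(1-r^{1-\lambda})\le1+\frac{\ln r}{18}.$$
Hence $m/r<0.36$. It follows that $f>r^2+0.28\ge9.28$ and $\eta>-0.08/9.28>-0.01$. Also, by (3),
$$f(1-10\eta)=r^2-9+28m/r-10m'>0 ,$$
so $\eta<0.1$. Inserting (17) into $B$ gives
$$B\le0.557-1.45\,\eta+4\eta^2\le0.564\,\big(1-\tfrac32\eta\big).$$
By convexity, the second inequality needs checking only at the endpoints. At $\eta=-0.01$ it reads $0.5719\le0.57246$, and at $\eta=0.1$ it reads $0.452\le0.4794$. Completing the square in (19), we get
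$$\partial_\mu^2J\big|_0\le(-0.08+0.282^2)\,p^2<-\frac{p^2}{2500} \tag{20}$$
for **every** tangent plane in $r\ge3$.

To keep the cutoff sphere fixed, multiply $k$ and $j$ by a smooth function of $r/R$ that equals $1$ for $r\le R/2$ and $0$ near $R$. In $r\ge R/2$ every term of (18) is $O(R^{-6})$, and the area of $\Sigma$ is at most $4\pi R^2$.

Let $H(\mu)$ be the area of the moved surface. It is admissible, so $\mathcal A(M+\mu)\le H(\mu)$, with equality at $\mu=0$. The bound (14) applies, because $\theta<1/3$ and $f>r^2$ for $r\ge3$. Since $p\ge c\,\theta^3$ on $\Sigma_\theta$, for large $R$ we have
$$H''(0)\le-\frac1{2500}\int_{\Sigma_\theta}p^2\,dA+CR^{-4}<-c\,\theta^6 .$$

Thus the continuous function $\mathcal A+\frac12c\,\theta^6M^2$ is touched from above, at every point, by a smooth function with negative second derivative. If it were not concave, subtracting a suitable chord would produce an interior minimum. The touching function would have a nonnegative second derivative there, a contradiction. This proves (16).

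### 3.4 The equal area law

Fix $0<q<q_c$. For a trial temperature $\Theta$ between the two turning temperatures, define
$$D(\Theta)=\int(T-\Theta)\,d\delta S,\qquad \tilde D(\Theta)=\int\Big(\frac1\Theta-\frac1T\Big)d\delta S . \tag{21}$$
The integrals run between the outer solutions of $T=\Theta$. In particular $D(T_*)={\rm I}-{\rm II}$, where I and II are the areas of the lobes above and below the FPT isotherm. The law proposed in [4, 14] is ${\rm I}={\rm II}$.

The integrands vanish at the endpoints, so
$$D'=\Theta^2\tilde D'=-[\delta S], \tag{22}$$
where $[\delta S]>0$ is the difference between the endpoint values. Both $D$ and $\tilde D$ are positive at the lower turning temperature and negative at the upper one. They therefore have unique zeros, $T_A$ and $\tilde T_A$. Moreover,
$$D(\Theta)=\int\frac{(T-\Theta)^2}{T}\,d\delta S+\Theta^2\tilde D(\Theta), \tag{23}$$
so $\tilde T_A<T_A$ for every region.

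**Any region, small charge.** Put $\ell=[2(\lambda-1)q]^{1/\lambda}$. For $\ell\le r_h\le1/16$, equations (2) and (7) give
$$T-T_*\ge\frac1{16\pi r_h},\qquad \frac{dM}{dr_h}\ge\frac14 .$$
This interval lies below $r_c$, so it belongs to the first lobe. By (15), ${\rm I}\ge c\ln(1/q)$ for small $q$. The second lobe lies in $1/16\le r_h\le1$, where (15) gives ${\rm II}\le C$. Hence for every region
$${\rm I}/{\rm II}\ge c\ln(1/q)\to\infty\qquad(q\to0). \tag{24}$$
No region, of any size or shape, obeys the equal area law along the whole coexistence line.

**Regions inside a cap of radius $\pi/10$, any subcritical charge.** By (16), $\beta$ can be taken to be the right derivative of $\delta S$, and it decreases at a rate at least $c\,\theta^6$. By (6), we may subtract a constant from $\beta$ in $\tilde D(T_*)$:
$$\tilde D(T_*)=\int_{M_1}^{M_3}\Big(\frac1{T_*}-\frac1T\Big)\big[\beta(M)-\beta(M_2)\big]dM .$$
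Both factors are positive below $M_2$ and negative above it. Therefore
$$\tilde D(T_*)\ge c\,\theta^6\int_{M_1}^{M_3}\Big|\frac1{T_*}-\frac1T\Big|\,|M-M_2|\,dM>0 . \tag{25}$$
Together with (22) and (23), this proves
$${\rm I}>{\rm II},\qquad T_*<\tilde T_A<T_A\qquad\text{for all }\lambda>1,\ \ 0<q<q_c . \tag{26}$$

The caps of radius $0.16$ in [14] and $0.15$ in [6] are covered by this result. The test in [14] compared $\int T\,d\delta S$ with the whole rectangle under the isotherm. As pointed out in [5, 6], that comparison hides the mismatch between the lobes.

### 3.5 An equal area law in the inverse temperature plane

Let $A$ be a cap of small radius $\varphi_0$, and let $M$ stay in a bounded range. We need the first law of entanglement with a controlled remainder. We obtain it from an approximate calibration, in the spirit of the flow formulation of the HEE and its perturbations [18, 19].

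Introduce coordinates $(X,z)$ by $X^2=1+r^2\sin^2\varphi$ and $X\cosh z=\sqrt{1+r^2}$. The pure AdS slice has the metric
$$g_0=\frac{dX^2}{X^2-1}+X^2dz^2+(X^2-1)\,d\phi^2 .$$
Its minimal surface $\Sigma_0$ is the disc $z=z_0$, $X\le X_R$, with area element $2\pi\,dX$. As $R\to\infty$, $\sinh z_0\to\cot\varphi_0$.

Let $e_X$, $e_z$ and $e_r$ be the unit vectors of $g_0$ along the gradients of $X$, $z$ and $r$. The black hole slice has the inverse metric $g_0^{-1}-x\,e_r\otimes e_r$, where $x=2m/[r(1+r^2)]$. Define
$$s_0=(e_r\cdot e_X)^2=1-\frac{\sinh^2z}{r^2},\qquad \Psi=X-1+\frac12\int_1^Xx\,s_0\,dX ,$$
with the integral taken at fixed $z$. The area of $\Sigma_0$ in the black hole metric gives the upper bound
$$\mathcal A\le2\pi\int_1^{X_R}\sqrt{1+\frac{xs_0}{1-x}}\;dX=2\pi\Psi(X_R,z_0)+O(\varphi_0^6). \tag{27}$$

For the lower bound, use the exact form $\omega=d(\Psi\,d\phi)$. It is smooth on the axis, because $\Psi$ vanishes there like $X-1$. Write $\nabla_0\Psi/\sqrt{X^2-1}=e_X+v$, so that
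$$v_X=\tfrac12xs_0,\qquad v_z=\frac{\partial_z\Psi}{X\sqrt{X^2-1}} .$$
In $K(2\varphi_0)$ we have $e^{-z}\le C\varphi_0$ and $r\asymp Xe^z$. By (3), $x+|\partial_z(xs_0)|\le Cr^{-3}$ there. Hence $|\partial_z\Psi|\le Ce^{-3z}(1-X^{-2})$, and so $x+|v|\le C\varphi_0r^{-2}$.

In the norm of $\omega$ in the black hole metric, the terms of first order cancel:
$$|\omega|^2=|e_X+v|^2-x\,[e_r\cdot(e_X+v)]^2\le1+|v|^2+2x|v|\le1+C\varphi_0^2r^{-4}.$$
Take a minimal surface $\Sigma\subset K(2\varphi_0)$, as in (13). Stokes' theorem and (10), with $\Omega\le C\varphi_0^2$ and $\rho=\cot2\varphi_0$, give
$$2\pi\Psi(X_R,z_0)=\int_\Sigma\omega\le\mathcal A+C\varphi_0^2\int_\Sigma r^{-4}dA\le\mathcal A+C\varphi_0^6 . \tag{28}$$

Equations (27) and (28) show that $\delta S=\frac\pi4\int x s_0\,dX+O(\varphi_0^6)$. The integral is linear in $M$ and $q$. As $R\to\infty$, the coefficient of $M$ becomes
$$\beta_0=\frac\pi2\sin\varphi_0\int_{\cot\varphi_0}^\infty\frac{(r^2-\cot^2\varphi_0)\,dr}{r^2(1+r^2)^{3/2}}=\frac\pi2\sin\varphi_0\tan^2\frac{\varphi_0}2 ,$$
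which is the first law coefficient. Along an isocharge, therefore,
$$\delta S=\beta_0M+\text{const}+O(\varphi_0^6),\qquad \beta_0\simeq\pi\varphi_0^3/8, \tag{29}$$
uniformly in $M$.

Insert (29) into (21) and integrate the remainder by parts. In $\tilde D(T_*)$ the linear term drops out by (6), leaving $O(\varphi_0^6)$. Equation (25) with $\theta=\varphi_0$ gives the matching lower bound, so $\tilde D(T_*)\asymp\varphi_0^6$. By (22) and (29), $-\tilde D'\asymp\varphi_0^3$. Hence, at any fixed $0<q<q_c$,
$$c\,\varphi_0^3\le\tilde T_A-T_*\le C\,\varphi_0^3\qquad(\varphi_0\to0). \tag{30}$$
In the $T$-$\delta S$ plane, on the other hand, (23) gives
$$\frac{D(T_*)}{\beta_0}\to\int_{S_1}^{S_3}(T-T_*)^2\,dS>0 , \tag{31}$$
so $T_A-T_*$ stays bounded away from zero. A small cap thus locates the FPT by an equal area rule, provided that $1/T$ is plotted in place of $T$.

### 3.6 Critical exponents

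At $q=q_c$, define the entanglement heat capacity $C_Q'=T\,\partial\delta S/\partial T=T\beta\,C_Q$. For every region, (15) and Section 2.2 give
$$|T-T_c|\asymp|\delta S-\delta S_c|^3,\qquad C_Q'\asymp|T-T_c|^{-2/3}, \tag{32}$$
the second relation holding wherever the derivative exists. Similarly, by (8), the jump of $\delta S$ across the FPT is of order $\epsilon=(q_c-q)^{1/2}$, and each lobe has area of order $\epsilon^4$.

The defect has its own scaling. At $\Theta=T_*$, the first term of (23) is of order $\epsilon^7$, and it is the only term present if $\delta S$ is taken to be linear in $M$. As a check, for $\lambda=2$ equation (8) gives
$$\int_{S_1}^{S_3}(T-T_*)^2dS\simeq\frac{648}{35\pi}(Q_c-Q)^{7/2},$$
which is the difference between Eqs. (5.6) and (5.5) of [6].

However, the integral in (25) is of order $\epsilon^5$. For every fixed region inside a cap of radius $\pi/10$, we therefore have
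$${\rm I}-{\rm II}\ge c\,(q_c-q)^{5/2},\qquad \frac{{\rm I}-{\rm II}}{{\rm I}}\ge c\,(q_c-q)^{1/2} \tag{33}$$
as $q\to q_c$. No matter how small the region is, the first law approximation misses the leading defect close enough to the SPT.

## 4 Conclusions

We have studied the HEE of the black holes (1) for all $\lambda>1$. For every entangling region, the HEE is an increasing, locally bi-Lipschitz function of the mass. This forces it to share the phase structure and critical exponent of the BHE. It does not share the equal area law: for every region, the ratio of the two lobes diverges at small charge.

For regions of any shape inside a cap of radius $\pi/10$, the HEE is strictly concave in the mass over the coexistence range. The equal area construction then overestimates the transition temperature at every subcritical charge, and the near-critical defect is parametrically larger than the first law of entanglement predicts. Using $1/T$ in place of $T$ strictly reduces the error. For caps, the remaining error vanishes exactly as $\varphi_0^3$.

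Two points remain open. The radius $\pi/10$ comes from our choice of deformation and is not claimed to be optimal; for larger regions the sign of the defect is proved only at small charge. Also, (33) is only a lower bound. It gives the exact order if $\partial_M\delta S$ is uniformly Lipschitz near the critical point, which we have not proved.
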